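\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Large Markets without Ordered Preferences]{Equilibria in Large Competitive Markets with Comprehensive Externalities and without Ordered Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

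\begin{document}

\begin{abstract}
In a finite economy, convex preferences yield a competitive equilibrium without completeness or transitivity. Whether this remains true with a continuum of consumers and externalities is a question that goes back to Khan and Vohra (1984). We settle it in a model with bads and production. Completeness can always be dropped. Transitivity can be dropped with two commodities, but not with three. We also characterize, on every atomless space, the linear externality structures that guarantee equilibrium, with and without transitivity and convexity. Finally, equilibrium exists generically when utility functions are not quasiconcave. The main tool is a fixed point theorem for nonconvex demand.
\end{abstract}

\maketitle

{\it Key Words:} non-ordered preferences, comprehensive externalities, bads, measure-theoretic economy, existence of equilibrium, Loeb space

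\section{Introduction}

The existence theorem for competitive equilibrium has two classical extensions. With an atomless space of consumers, preferences need not be convex (Aumann 1966) or complete (Schmeidler 1969). With finitely many consumers, convex preferences need not be complete or transitive, and they may depend on the choices of all other agents (Mas-Colell 1974; Gale and Mas-Colell 1975; Shafer and Sonnenschein 1975). Khan and Vohra (1984) began the attempt to carry the second extension over to measure-theoretic general equilibrium (MGE) models. Balder (2000) found that the hypotheses used in that line of work trivialize preferences on an atomless space. As far as we know, it has remained unknown whether the finite theorem is true in the continuum.

The gap is visible in Anderson, Duanmu, Khan and Uyanik (2025), henceforth ADKU, whose model we use. It has bads, production, exact market clearing, and \emph{comprehensive externalities}: preferences depend on the whole allocation, on production plans and on prices. With finitely many consumers, ADKU require no ordering of preferences. With a measure space of consumers, they require preferences to be convex, complete, transitive, and weakly continuous in the allocation. They regard nonconvex preferences as incompatible with externalities, and they trace the need for weak continuity to a shortage of measurable sets.

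This paper determines which of these restrictions are needed. There are five findings.

\begin{enumerate}[leftmargin=*]
\item \emph{Completeness is not needed.} Equilibrium exists when preferences are convex and transitive, although demand is then not convex (Theorem~\ref{main}).

\item \emph{Transitivity is needed exactly when there are three or more commodities.} With two commodities, convexity alone suffices (Theorem~\ref{main}). With three, there is an exchange economy with convex, acyclic and strongly monotone preferences that has no equilibrium (Example~\ref{three}). So the theorem of Gale and Mas-Colell does not extend to the continuum with externalities.

\item \emph{The admissible externalities can be characterized.} Suppose that externalities act through a linear statistic of the allocation. All economies with convex transitive preferences have equilibria if and only if the statistic is \emph{diffuse}, meaning that it does not detect rapid oscillation. Transitivity can be dropped if and only if it is also \emph{anonymous}, meaning that every coalition can rearrange its consumption undetected. The same condition is necessary and sufficient for dropping convexity (Theorem~\ref{class}). Without transitivity, therefore, convexity does not enlarge the class of admissible externalities at all.

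\item \emph{Loeb spaces replace convexity, but not weak continuity.} On an atomless Loeb space, every diffuse statistic is anonymous. Yet on every atomless space there is an economy with strictly concave utilities and norm continuous externalities that has no equilibrium (Corollary~\ref{loeb}).

\item \emph{Externalities and nonconvex preferences are generically compatible,} even on the Lebesgue interval (Theorem~\ref{generic}).
\end{enumerate}

Along the way we show that the main theorem of ADKU needs an additional uniformity hypothesis (Example~\ref{uniform}).

The closest result to the third finding is due to He, Sun, Wu and Yannelis (2026). For externalities given by conditional expectations on social types, they prove that a condition called social anonymity is necessary and sufficient for existence with nonconvex preferences. Cornet and Topuzu (2005) had given a sufficient condition of Lyapunov type. Theorem~\ref{class} treats arbitrary linear statistics, and it shows that anonymity remains necessary when preferences are convex.

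The first two findings rest on a new fixed point theorem (Theorem~\ref{fixed}). A weak limit of demanded bundles is an average of demanded bundles, which is why earlier proofs need convex demand. We control which bundles get averaged. Each consumer is confined to a decreasing sequence of convex sets that closes in on a convex \emph{part} of her demand, and these sets survive small changes in her environment.\footnote{We splice local choices by the method of Antosiewicz and Cellina (1975); see also Fryszkowski (1983). A precursor is Olech (1975), who treats differential inclusions that are continuous wherever they are not convex-valued. Our demand correspondences may be discontinuous and nonconvex at the same point.}

\section{Problematic Assumptions in Earlier Existence Theorems}

A strict preference $\succ$ is \emph{convex} if each set $\{a:a\succ b\}$ is convex. It is \emph{ordered} if it is the strict part of a complete and transitive relation. We write $\one_s$ for the $s$-th unit vector, $1_A$ for the indicator of a set $A$, and $|\cdot|$ for the Euclidean norm.

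\subsection{Own Consumption as Part of the Allocation}
In Khan and Vohra (1984) and Yannelis (1987), the preferred set $P(\omega,x)$ of agent $\omega$ depends on the allocation $x\in L^1$ alone. It satisfies a continuity condition in $x$, and $x(\omega)\notin\co P(\omega,x)$.\footnote{Bhowmik and Yannelis (2024) extend Yannelis's theorem to discontinuous preferences.} But a negligible agent's bundle is not a continuous function of $x$. Balder (2000) showed that these conditions force the preferred sets to be essentially empty on an atomless space. Like ADKU, we make the consumer's own bundle a separate argument.

\subsection{Convex Demand}\label{convexdemand}
Cornet and Topuzu (2005), Balder (2008), and Martins-da-Rocha and Topuzu (2008) also separate the two arguments. The theorems of this kind that we know either restrict the externality so that a Lyapunov argument applies, or impose hypotheses that make demand convex. Without completeness, convex demand is much stronger than convex preferences. Let
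\[
u^+(a)=4a_1+a_2+3a_3,\qquad u^-(a)=a_1+4a_2+3a_3,
\]
and let $a\succ^0b$ if both functions are strictly larger at $a$. This preference is convex and transitive. With unit prices and unit income, $\one_1$ and $\one_2$ are demanded. Their midpoint is not, since $\one_3$ is preferred to it.

\subsection{Monotonicity without Uniformity}
ADKU assume that each good is desired by some consumers at each nearly attainable allocation. This does not keep the consumption of goods from concentrating.

\begin{example}\label{uniform}
Consumers form the Lebesgue interval $[0,1]$. There are two goods, no bads and no production. Everyone has consumption set $\R^2_+$ and endowment $(2,1)$. For an allocation $x\ge0$, let
\[
\beta=\min\Big\{\tfrac12,\ \tfrac12\int\omega\,x_2(\omega)\,d\omega+\Big|1-\int x_2\Big|\Big\},\qquad \alpha_\omega=\beta e^{-\omega/\beta}.
\]
Then $\beta$ is strictly positive and weakly continuous in $x$. The utility $u_\omega(a,x)=a_1+2\sqrt{\alpha_\omega a_2}$ is concave and strongly monotone in $a$. All hypotheses of ADKU's Theorem 2 hold.

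Suppose there is an equilibrium. Prices are positive, say $(1,q)$. Given $\beta$, the demand for good 2 is $\min\{\alpha_\omega/q^2,(2+q)/q\}$, which is strictly decreasing in $q$. If $q^2=\int\alpha_\omega\,d\omega=\beta^2(1-e^{-1/\beta})$, then $\alpha_\omega/q<2$, so the first term is the minimum and the market clears. This is therefore the equilibrium price. Hence $x_2$ is the probability density on $[0,1]$ proportional to $e^{-\omega/\beta}$, whose mean is less than $\beta$. But by the definition of $\beta$, that mean is $2\beta$. So there is no equilibrium.
\end{example}

The proof in ADKU treats the set of preferences that are strongly monotone in a commodity as compact, and that set is not closed. Assumption~\ref{desire}(ii) below supplies the missing uniformity. He et al.\ (2026) impose a condition that serves the same purpose.

\section{An Example of Non-existence with Convex Preferences}

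We first construct convex preferences whose maximal elements satisfy the first-order conditions of a given, possibly nonconcave, function $u$. Call a point $b$ of the unit simplex \emph{stationary} for $u$ if $b_i>0$ implies $\partial_iu(b)=\max_j\partial_ju(b)$.

\begin{lemma}\label{local}
For each $\ell$ there is $L>0$ with the following property. Let $u$ be a $C^2$ function on $\R^\ell$ with $1\le\partial_iu\le2$ and Hessian of norm at most $1$. On $\R^\ell_+$, let $a\succ^ub$ if
\[
G(a,b):=\sum_i\partial_iu(b)\big(1-e^{-L(a_i-b_i)}\big)>0 .
\]
\begin{enumerate}[(i),leftmargin=*]
\item $\succ^u$ is convex and strongly monotone. It is acyclic, because $a\succ^ub$ implies $u(a)>u(b)$.
\item If $\nabla u$ is jointly continuous in $b$ and a parameter, then $\succ^u$ is continuous in that parameter for the topology of closed convergence.
\item Every bundle demanded at unit prices and unit income is stationary for $u$.
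\end{enumerate}
\end{lemma}

\begin{proof}
$G$ is concave and strictly increasing in $a$, with $G(b,b)=0$ and $\nabla_aG(b,b)=L\nabla u(b)$. This gives convexity, monotonicity and (iii).

Put $c=\log2\ell$, $c'=\frac12e^{-2\ell c}$ and $L=1/c'$. Let $G(a,b)>0$ and $d=L(a-b)$. Then $e^{-d_i}<2\ell$, so $d_i>-c$ for all $i$. If some $d_j\ge2\ell c$, the mean value theorem gives $L(u(a)-u(b))\ge2\ell c-2(\ell-1)c>0$. Otherwise $1-e^{-d_i}\le d_i-c'd_i^2$ for all $i$, so $\nabla u(b)\cdot d>c'|d|^2$. Then $u(a)-u(b)>c'|d|^2/L-|d|^2/(2L^2)\ge0$. This proves (i).

For (ii), the set $\{G\le0\}$ has closed graph in the parameter. It is also lower hemicontinuous, because each of its points is on the diagonal or is a limit of points with $G<0$. Indeed, if $G(a,b)=0$ and $a\ne b$, then some $a_i>b_i\ge0$, and we can lower $a_i$.
\end{proof}

Let $v$ range over polynomials of bounded degree with bounded coefficients. Fix a smooth, compactly supported $\chi$ that equals $1$ near the simplex. For small $\eps>0$, the lemma applies to all the functions $u=\frac32\sum_ib_i+\eps\chi v$, and $u$ has the same stationary points as $v$. We call $\succ^u$ the preference \emph{generated by} $v$.

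For $\ell=3$ and $|\lambda|\le1$, let
\[
v_\lambda(b)=\lambda(b_1-b_2)-\tfrac12(b_3-b_1b_2)^2 .
\]

\begin{lemma}\label{arc}
If $b$ is stationary for $v_\lambda$, then $b_3=b_1b_2$. Moreover, $b=\one_1$ if $\lambda>0$, and $b=\one_2$ if $\lambda<0$.
\end{lemma}

\begin{proof}
By symmetry let $\lambda\ge0$. With $h=b_3-b_1b_2$, the gradient is $(\lambda+hb_2,\,-\lambda+hb_1,\,-h)$. If $h>0$, then $b_3>0$ although $\partial_3v_\lambda<0\le\partial_1v_\lambda$. If $h<0$, then $b_2>0$ although $\partial_2v_\lambda\le0<\partial_3v_\lambda$. So $h=0$ and the gradient is $(\lambda,-\lambda,0)$.
\end{proof}

\begin{example}\label{three}
Consider an exchange economy on $[0,1]$ with consumption sets $\R^3_+$. Consumers $\omega>\frac12$ have endowment $(2,2,2)$ and utility $a_1+a_2+a_3$. Consumers $\omega\le\frac12$ have endowment $(\frac13,\frac13,\frac13)$. Put $\bar b=(\frac12,\frac12,0)$ and
\[
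\phi(x)=\max_{0\le r\le1/2}\Big|\int_0^r(x(\omega)-\bar b)\,d\omega\Big|,\qquad
\lambda_\omega(x)=\min\{1,\phi(x)\}\,\sin\frac{2\pi\omega}{\phi(x)},
\]
with $\lambda_\omega(x)=0$ if $\phi(x)=0$. Consumer $\omega\le\frac12$ has the preference generated by $v_{\lambda_\omega(x)}$.

The function $\phi$ is weakly continuous on nonnegative allocations, since monotone functions that converge pointwise to a continuous limit converge uniformly. So all preferences are convex, acyclic, strongly monotone and weakly continuous in the allocation. We claim that there is no equilibrium.

Equilibrium prices would be positive. If they were unequal, the second group would buy none of the most expensive commodity, and each member of the first group could afford at most one unit. Its supply of $\frac76$ would not be sold. So prices are equal, and Lemma~\ref{arc} applies to the first group.

If $\phi(x)=0$, that group consumes $\bar b$ almost everywhere, which violates $b_3=b_1b_2$. If $\phi(x)>0$, then almost everywhere on $[0,\frac12]$,
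\[
x(\omega)-\bar b=\tfrac12(\one_1-\one_2)\,\sgn\sin\frac{2\pi\omega}{\phi(x)} .
\]
Integration gives $\phi(x)\le\phi(x)/2$, a contradiction.
\end{example}

Oscillation also drives the known examples with nonconvex preferences (see Cornet and Topuzu 2005; Noguchi and Zame 2006; He et al.\ 2026). The point here is that convexity of preferences does not prevent it.

\section{The MGE Model}

Let $L^1_+=L^1(\Omega,\R^\ell_+)$, and let $\Delta$ be the unit sphere of $\R^\ell$. Prices may be negative.

\begin{definition}\label{economy}
An \emph{economy} consists of the following.
\begin{enumerate}[(i),leftmargin=*]
\item A complete atomless probability space $(\Omega,\mathcal B,\mu)$ of consumers. A \emph{coalition} is a set of positive measure.
\item \emph{Bads} $1,\dots,k$ and \emph{goods} $k+1,\dots,\ell$, where $0\le k<\ell$. Consumption sets are $X_\omega=X^b_\omega\times\R_+^{\ell-k}$. The correspondence $\omega\mapsto X_\omega^b\subset\R^k_+$ is measurable, has nonempty compact convex values, and is bounded in norm by an integrable function $\psi$.
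\item Endowments $e\in L^1_+$, finitely many closed convex production sets $Y_j\ni0$, and shares $\theta_{\omega j}\ge0$ with $\int\theta_{\omega j}\,d\mu=1$. Let $Y=\prod_jY_j$.
\item For each consumer and each \emph{environment} $t=(x,y,p)\in L^1_+\times Y\times\Delta$, an irreflexive relation $\succ_{\omega,t}$ that is relatively open in $X_\omega\times X_\omega$. For all $a,b\in\R^\ell$, the distance
\[
\rho_\omega(t,a,b)=\dist\big((a,b),\ \{(a',b')\in X_\omega\times X_\omega:a'\not\succ_{\omega,t}b'\}\big)
\]
is measurable in $\omega$ and norm continuous in $t$.
\end{enumerate}
\end{definition}

Continuity of $\rho$ is continuity of preferences in the topology of closed convergence (Hildenbrand 1974), which is the notion used by ADKU. Note that $\rho$ is $1$-Lipschitz in $(a,b)$, and that for $a,b\in X_\omega$ we have $a\succ_{\omega,t}b$ exactly when $\rho_\omega(t,a,b)>0$.

\begin{definition}
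An \emph{equilibrium} is an environment $t=(x,y,p)$ such that:
\begin{enumerate}[(i),leftmargin=*]
\item for almost all $\omega$, $x(\omega)$ is a $\succ_{\omega,t}$-maximal element of $\{a\in X_\omega:p\cdot a\le p\cdot e(\omega)+\sum_j\theta_{\omega j}\,p\cdot y_j\}$;
\item each $y_j$ maximizes profit on $Y_j$ at prices $p$;
\item $\int x\,d\mu=\int e\,d\mu+\sum_jy_j$.
\end{enumerate}
\end{definition}

\section{Main Results and Examples}

\begin{assumption}\label{prod}
The set $\bar Y=\sum_jY_j$ satisfies $\bar Y\cap(-\bar Y)=\bar Y\cap\R^\ell_+=\{0\}$.
\end{assumption}

\begin{assumption}\label{survive}
There is a constant $K_0$ with the following property. Let $S_\omega=X_\omega-\sum_j\theta_{\omega j}\{y_j\in Y_j:|y_j|\le K_0\}$. For each $\omega$, we have $e(\omega)-\eps\one_s\in S_\omega$ for some good $s$ and some $\eps>0$.
\end{assumption}

\begin{assumption}\label{desire}
\leavevmode
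\begin{enumerate}[(i),leftmargin=*]
\item For each $\omega$ and $t$, there is a good $s$ such that $a+r\one_s\succ_{\omega,t}a$ for all $a\in X_\omega$ and $r>0$.
\item For each good $s$, there is a coalition $\Omega_s$ whose members have $e(\omega)\in\operatorname{int}S_\omega$ and desire $s$ uniformly: for each $a\in X_\omega$, the number $\rho_\omega(t,a+\one_s,a)$ is bounded away from $0$ on norm bounded sets of environments.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{weak}
For every integrable $\kappa$, the functions $\rho_\omega(\cdot,a,b)$ are continuous on $\{x\in L^1_+:|x|\le\kappa\}\times Y\times\Delta$, where the first factor carries the weak topology.
\end{assumption}

These assumptions are close to those of ADKU, but not identical. Assumption~\ref{weak} is weaker than theirs. In the other direction, we ask that each $Y_j$ be convex and contain $0$, that survival use bounded plans, and that every consumer desire some good. We also add the uniformity called for by Example~\ref{uniform}. Example~\ref{three} satisfies all four assumptions.

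\subsection{Equilibrium without Ordered Preferences}

\begin{theorem}\label{main}
Let an economy with convex preferences satisfy Assumptions~\ref{prod}--\ref{weak}. It has an equilibrium if either
\begin{enumerate}[(a)]
\item all preferences are transitive, or
\item there are two commodities.
\end{enumerate}
\end{theorem}

Atoms may be added, and their preferences need only be convex (Remark~\ref{atoms}). Part (a) is sharp with respect to continuity as well. Finite theorems require only that $\{(t,a,b):a\succ_{\omega,t}b\}$ be open, and this is not enough here.

\begin{example}
In Example~\ref{three}, give consumer $\omega\le\frac12$ the utility $u^+$ of Section~\ref{convexdemand} when $\lambda_\omega(x)>0$, the utility $u^-$ when $\lambda_\omega(x)<0$, and the preference $\succ^0$ when $\lambda_\omega(x)=0$. These preferences are convex, transitive and strongly monotone, and they have open graph. At equal prices, demand is $\one_1$ in the first case and $\one_2$ in the second, and it excludes $\bar b$ in the third. By the argument of Example~\ref{three}, there is no equilibrium.
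\end{example}

\subsection{Exact Conditions on Externalities}

An \emph{externality structure} is a bounded linear operator $\Phi$ from $L^1(\Omega,\R)$ to a Banach space $E$. Write $\Phi x=(\Phi x_1,\dots,\Phi x_\ell)$. A \emph{$\Phi$-economy} is an economy on $\Omega$ that satisfies Assumptions~\ref{prod}--\ref{desire} and in which each $\rho_\omega(t,a,b)$ is a norm continuous function of $(\Phi x,y,p)$. Let $L^\infty(A)$ denote the bounded measurable functions that vanish off $A$, modulo null sets.

\begin{definition}
$\Phi$ is \emph{diffuse} if $\{\Phi g:0\le g\le1\}$ is relatively norm compact.\footnote{These are the Dunford--Pettis operators on $L^1$.} It is \emph{anonymous} if, for every coalition $A$ and all $f_1,\dots,f_n\in L^\infty(\Omega)$, there is a nonzero $g\in L^\infty(A)$ with $\Phi(gf_1)=\dots=\Phi(gf_n)=0$.
\end{definition}

Finitely many group averages form a structure that is diffuse and anonymous. The pollution that accumulates along a river, $(\Phi g)(r)=\int_0^rg$ with $E=C[0,1]$, is diffuse but not anonymous. The identity on $L^1$ is neither.

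\begin{theorem}\label{class}
Let $\Phi$ be an externality structure on any complete atomless probability space.

\noindent{\rm(a)} For each $\ell\ge2$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is diffuse;
\item every $\Phi$-economy with $\ell$ commodities and convex transitive preferences has an equilibrium;
\item every $\Phi$-economy with $\ell$ commodities and strictly concave, strongly monotone utilities has an equilibrium.
\end{enumerate}
{\rm(b)} With the number of commodities unrestricted, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is diffuse and anonymous;
\item every $\Phi$-economy in which each preference is convex or acyclic has an equilibrium;
\item every $\Phi$-economy with convex, acyclic, strongly monotone preferences has an equilibrium;
\item every $\Phi$-economy with ordered, strongly monotone preferences has an equilibrium.
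\end{enumerate}
If $\Phi$ is injective on $L^\infty(A)$ for some coalition $A$, then {\rm(b)(iii)} and {\rm(b)(iv)} fail for every $\ell\ge3$.
\end{theorem}

A probability space is \emph{saturated} if its restriction to each coalition fails to be countably generated modulo null sets. Atomless Loeb spaces are saturated.

\begin{corollary}\label{loeb}
On a saturated space, all the statements in Theorem~\ref{class} are equivalent to diffuseness. On every complete atomless space, some economy with strictly concave, strongly monotone utilities satisfies Assumptions~\ref{prod}--\ref{desire} and has no equilibrium.
\end{corollary}

\begin{proof}
A diffuse $\Phi$ has separable range, so countably many functionals $e_i^*$ separate the points of that range. Given $A$ and $f_1,\dots,f_n$, let $\mathcal G$ be generated by $A$, the $f_j$ and the functions $\Phi^*e_i^*\in L^\infty(\Omega)$. By saturation, $g=1_B-\mathbb E[1_B\mid\mathcal G]$ is nonzero for some measurable $B\subset A$. Then $g\in L^\infty(A)$ and $e_i^*\Phi(gf_j)=0$ for all $i,j$. So $\Phi$ is anonymous. For the second claim, apply Theorem~\ref{class}(a) to the identity.
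\end{proof}

The second claim concerns preferences defined directly on the given space. It does not conflict with the construction in ADKU, which extends the preferences of a standard economy to a larger Loeb space.

\subsection{Generic Existence with Nonconvex Preferences}

Let $H$ be the set of measurable $\eta:\Omega\to[0,1]^\ell$. It is complete in the $L^1$ metric.

\begin{theorem}\label{generic}
Let $L^1(\Omega,\R)$ be separable, and let an economy satisfy Assumptions~\ref{prod}--\ref{desire}. Suppose preferences are represented by utilities $u_\omega(a,t)$ that are measurable in $\omega$, and jointly continuous in $(a,t)$ when $t$ ranges over any of the spaces in Assumption~\ref{weak}. Then for all $\eta$ in a dense $G_\delta$ subset of $H$, the economy with utilities $u_\omega(a,t)+\eta(\omega)\cdot a$ has an equilibrium.
\end{theorem}

\section{Sketch of Proofs}

\begin{enumerate}[leftmargin=*]
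\item We bound the prices of goods below by $\delta$, which makes budget sets integrably bounded. For small $\delta$ the bound does not bind. Thus no limit of allocations is taken at this stage (Lemma~\ref{reduce}).

\item We give each consumer a family of convex sets, called \emph{traps}. Each trap contains a smaller one that lies close to her demand and remains a trap in nearby environments. With transitive preferences, traps come from the preferred sets along a maximal chain (Lemma~\ref{transitive}). With two commodities, they come from segments of the budget line at whose ends the consumer wants to move inward (Lemma~\ref{two}).

\item Atomlessness lets us assign nested traps continuously in the environment, apart from small sets of consumers. The $n$-th assignment has a fixed point, which lies in all the earlier traps for most consumers. These traps are convex, so the weak limit lies in them too (Theorem~\ref{fixed}).

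\item Under anonymity, we purify an equilibrium of the convexified economy by an extreme point argument, as in Kingman and Robertson (1968). For a generic taste perturbation, demand is almost everywhere single-valued at every environment, so there is nothing to purify. Compare Mas-Colell and Neuefeind (1977) for economies without externalities.

\item Without diffuseness, we move consumption along a closed ray, following Klee (1955). Without anonymity, we embed Example~\ref{three} in a coalition whose choices $\Phi$ reveals (Appendix~\ref{necessity}).
\end{enumerate}

\section{Concluding Remarks}

In finite economies, completeness and transitivity can be discarded together. In large economies with comprehensive externalities, only completeness can be discarded in general. The dividing line is the dimension of the set in which a consumer chooses. This also applies to games: in Example~\ref{three}, the first group plays a game with two-dimensional strategy sets that satisfies the convexity and continuity conditions of Shafer and Sonnenschein and has no equilibrium.

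We have kept ADKU's integrable bound on bads. Two questions remain open here. Theorem~\ref{class} does not cover nonlinear statistics, and part (b) does not give the exact condition for each fixed $\ell\ge3$.

\appendix

\section{A Fixed Point Theorem for Nonconvex Demand}

We use the Kakutani--Fan--Glicksberg theorem and two facts about complete probability spaces (Castaing and Valadier 1977, Chapter III). If $M$ is Polish and $C\subset\Omega\times M$ is product measurable, then the projection of $C$ on $\Omega$ is measurable, and $C$ has a measurable selection over that projection.

In this appendix $\Omega$ is complete and atomless, and $L^1$ is separable. Fix an integrable $\kappa\ge0$. Let
\[
Q_\omega=\{a\in\R^\ell_+:|a|\le\kappa(\omega)\},\qquad W=\{x\in L^1_+:|x|\le\kappa\}.
\]
In the weak topology, $W$ is compact and metrizable. Let $Z$ be a nonempty compact convex subset of $\R^n$ or $\R^{\mathbb N}$, and fix a metric on $T=W\times Z$. For each $\omega$, let $D_\omega$ be a correspondence from $T$ to $Q_\omega$ with closed graph. Suppose that $\omega\mapsto D_\omega(t)$ has measurable graph for each $t$.

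Let $\cU$ be the countable family of nonempty interiors of polytopes with rational vertices. If $C\ne\emptyset$ is compact and convex and $O\supset C$ is open, then $C\subset V\subset O$ for some $V\in\cU$. Say that $V$ is \emph{$\eps$-close} to a set if each point of $V$ is within $\eps$ of that set.

\begin{definition}
A \emph{trap system} for $D$ consists of nonempty families $\cT_\omega(t)\subset\cU$, whose members are called traps, such that:
\begin{enumerate}[(T1),leftmargin=*]
\item for each $U\in\cU$ and each closed ball $N\subset T$, the set $\{\omega:U\in\cT_\omega(t)\text{ for all }t\in N\}$ is measurable;
\item if $U\in\cT_\omega(t)$ and $\eps>0$, then some $V\subset U$ is $\eps$-close to $D_\omega(t)$ and belongs to $\cT_\omega(t')$ for all $t'$ in a neighborhood of $t$.
\end{enumerate}
\end{definition}

By projection, (T1) holds if each set $\{(\omega,t):U\in\cT_\omega(t)\}$ is product measurable.

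\begin{theorem}\label{fixed}
Suppose $D$ has a trap system. Let $\Gamma$ be a correspondence from $T$ to $Z$ with closed graph and nonempty convex values. Then there is $t=(x,z)\in T$ with $z\in\Gamma(t)$ and $x(\omega)\in D_\omega(t)$ almost everywhere.
\end{theorem}

\begin{proof}
Call $F:T\times\Omega\to\cU$ a \emph{rule} if it has finite range, is measurable in $\omega$, and satisfies the following condition. For each $t$ and $\eps>0$, there are a neighborhood $N$ of $t$ and a set $E$ with $\mu(E)<\eps$ such that $F(t',\omega)=F(t,\omega)$ whenever $t'\in N$ and $\omega\notin E$.

Call $V$ \emph{$n$-good} for $(t,\omega)$ if $V\in\cT_\omega(t)$ and $V$ is $2^{-n}$-close to $D_\omega(t')$ for some $t'$ within $2^{-n}$ of $t$.

\emph{Step 1: nested rules.} We construct rules $F_1,F_2,\dots$ such that, for every $t$:
\begin{enumerate}[(a)]
\item $F_n(t,\omega)$ is $n$-good for $(t,\omega)$ outside a set of measure at most $2^{-n}$;
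\item if $n\ge2$, then $F_n(t,\omega)\subset F_{n-1}(t,\omega)$ outside a set of measure at most $2^{2-n}$.
\end{enumerate}
Suppose $F_{n-1}$ is given. (For $n=1$, omit all references to it.) Fix $t$, and let $E$ be the exceptional set in (a) for $F_{n-1}$ at $t$. By (T2), each $\omega$ admits a pair $(V,r)\in\cU\times\mathbb N$ such that:
\begin{itemize}
\item $V$ is $2^{-n}$-close to $D_\omega(t)$;
\item $V\in\cT_\omega(t')$ for all $t'$ within $1/r$ of $t$;
\item $V\subset F_{n-1}(t,\omega)$ if $\omega\notin E$.
\end{itemize}
The set of $\omega$ that admit a given pair is measurable. Give each $\omega$ the first pair it admits, in a fixed enumeration. Outside a set $E_t$ of measure at most $2^{-n}$, only finitely many pairs are used. Let $V_t(\omega)$ be the chosen set off $E_t$, and a fixed member of $\cU$ on $E_t$.

Since $F_{n-1}$ is a rule, there are an open neighborhood $N_t$ of $t$ and a set $E_t'$ of measure at most $2^{1-n}+2^{-n}+2^{-n}=2^{2-n}$ with the following property. For all $t'\in N_t$, the set $V_t(\omega)$ is $n$-good for $(t',\omega)$ off $E_t$, and is contained in $F_{n-1}(t',\omega)$ off $E_t'$.

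Take a finite subcover $N_{t_1},\dots,N_{t_J}$ and a subordinate continuous partition of unity $\beta_1,\dots,\beta_J$. By atomlessness, there is a random variable $\zeta$, uniform on $[0,1)$, that is independent of the finite algebra generated by all the $E_{t_i}$ and $E'_{t_i}$. Define
\[
F_n(t,\omega)=V_{t_i}(\omega)\quad\text{if}\quad\sum_{j<i}\beta_j(t)\le\zeta(\omega)<\sum_{j\le i}\beta_j(t).
\]
This is a rule, because a small change in $t$ affects only those $\omega$ for which $\zeta(\omega)$ is near one of the partial sums. By independence, the exceptional sets in (a) and (b) have measure at most $\sum_i\beta_i(t)\mu(E_{t_i})$ and $\sum_i\beta_i(t)\mu(E'_{t_i})$. This completes the induction.

\emph{Step 2: approximate fixed points.} Choose a point $c(V)$ in each $V\in\cU$. Let $g_n(t)(\omega)$ be the point of $Q_\omega$ nearest to $c(F_n(t,\omega))$. Since $F_n$ is a rule and $\kappa$ is integrable, $g_n:T\to W$ is continuous. So there is $t_n=(x_n,z_n)$ with $x_n=g_n(t_n)$ and $z_n\in\Gamma(t_n)$. Along a subsequence $t_n\to t=(x,z)$, and $z\in\Gamma(t)$.

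\emph{Step 3: the limit.} Fix $m$. For large $n$ in the subsequence, outside a set of measure at most $2^{3-m}$, the set $F_n(t_n,\omega)$ is $n$-good for $(t_n,\omega)$ and
\[
F_n(t_n,\omega)\subset F_m(t_n,\omega)=F_m(t,\omega).
\]
This follows from (a), from (b), and from the fact that $F_m$ is a rule. An $n$-good set is $2^{-n}$-close to $Q_\omega$, so for these $\omega$ we have $\dist(x_n(\omega),F_m(t,\omega))\le2^{-n}$.

Let $G_m$ be the complement of the exceptional set in (a) for $F_m$ at $t$. On $G_m$, every point of $Q_\omega$ is within $2\kappa(\omega)+1$ of $F_m(t,\omega)$. The functional $x'\mapsto\int_{G_m}\dist(x'(\omega),F_m(t,\omega))\,d\mu$ is convex and norm continuous, hence weakly lower semicontinuous. Therefore
\[
\int_{G_m}\dist\big(x(\omega),F_m(t,\omega)\big)\,d\mu\le\sup_{\mu(E)\le2^{3-m}}\int_E(2\kappa+1)\,d\mu .
\]
The right side tends to $0$ as $m\to\infty$. Almost every $\omega$ lies in $G_m$ for all large $m$. So along a subsequence of $m$, we have $\dist(x(\omega),F_m(t,\omega))\to0$ almost everywhere. By $m$-goodness, $(t,x(\omega))$ is then in the closure of the graph of $D_\omega$, and this graph is closed.
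\end{proof}

\section{Equilibrium Existence}

\subsection{Restricting Prices}
The plans $y\in Y$ with $\sum_jy_j\ge-\int e$ form a bounded set. Otherwise, dividing an unbounded sequence by its norm and taking a limit gives $w_j\in Y_j$, not all zero, with $\sum_jw_j\ge0$. By Assumption~\ref{prod} the sum is zero, and then each $w_j\in\bar Y\cap(-\bar Y)=\{0\}$. Fix $K>K_0$ such that all these plans have $|y_j|<K$. Let $Y_j^K=\{y_j\in Y_j:|y_j|\le K\}$.

Following Bergstrom (1976), we let prices range over the unit ball and add a slack term to income:
\[
w_\omega(p)=p\cdot e(\omega)+\sum_j\theta_{\omega j}\max_{y_j\in Y_j^K}p\cdot y_j+1-|p| .
\]
For $0<\delta\le1/\ell$, let $\Pi_\delta=\{p:|p|\le1,\ p_s\ge\delta\text{ for all goods }s\}$. In the notation of Appendix A, take
\[
\kappa=\psi+\delta^{-1}\Big(1+\psi+|e|+K\sum_j\theta_{\cdot j}\Big),\qquad Z=\prod_jY_j^K\times\Pi_\delta .
\]
For $t=(x,y,p)\in T$, evaluate preferences at $(x,y,p/|p|)$. Put
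\[
B_\omega(t)=\{a\in X_\omega:p\cdot a\le w_\omega(p)\},\qquad B^\circ_\omega(t)=\{a\in X_\omega:p\cdot a<w_\omega(p)\}.
\]
Then $B_\omega(t)\subset Q_\omega$. By Assumption~\ref{survive}, $B_\omega^\circ(t)$ is nonempty. So it is dense in $B_\omega(t)$, and $B_\omega$ is continuous.

Let $D_\omega(t)$ be the set of maximal elements of $B_\omega(t)$. Choose measurable functions $a^1,a^2,\dots$ whose values at each $\omega$ form a dense subset of $X_\omega$. A bundle $b\in B_\omega(t)$ is in $D_\omega(t)$ exactly when no $i$ satisfies both $a^i(\omega)\in B^\circ_\omega(t)$ and $\rho_\omega(t,a^i(\omega),b)>0$. Under Assumption~\ref{weak}, it follows that $D_\omega$ has closed graph. When $L^1$ is separable, it also follows that $\{(\omega,t,b):b\in D_\omega(t)\}$ is product measurable.

Write $\xi(t)=\int x-\int e-\sum_jy_j$ for excess demand. Let $\Gamma(t)$ consist of the $(y',p')\in Z$ such that each $y_j'$ maximizes $p\cdot y_j'$ on $Y_j^K$ and $p'$ maximizes $p'\cdot\xi(t)$ on $\Pi_\delta$. This correspondence has closed graph and nonempty convex values. Call $t$ a \emph{$\delta$-equilibrium} if $(y,p)\in\Gamma(t)$ and $x(\omega)\in D_\omega(t)$ almost everywhere. Call it a \emph{relaxed} $\delta$-equilibrium if this holds with $\co D_\omega(t)$ in place of $D_\omega(t)$.

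\begin{lemma}\label{reduce}
Under Assumptions~\ref{prod}--\ref{desire}, if there is a $1/n$-equilibrium for every $n\ge\ell$, then there is an equilibrium.
\end{lemma}

\begin{proof}
Let $t_n=(x_n,y_n,p_n)$ be these points. Budget constraints bind by Assumption~\ref{desire}(i), so $p_n\cdot\xi(t_n)=1-|p_n|$. The vector $q=\ell^{-1}\sum_{s>k}\one_s$ lies in $\Pi_{1/n}$, so $q\cdot\xi(t_n)\le1$. This bounds the total consumption of goods, and $\psi$ bounds that of bads. Hence $(x_n)$ is norm bounded.

Suppose that along a subsequence $p_n\to p$, with $p_s=0$ for a good $s$. By Fatou's lemma, for almost every $\omega\in\Omega_s$, a further subsequence of $x_n(\omega)\in D_\omega(t_n)$ converges to some $b\in X_\omega$. Fix such an $\omega$. Then $p\cdot(b+\one_s)\le w_\omega(p)$. Some bundle costs strictly less than $w_\omega(p)$: if $p\ne0$ this follows from $e(\omega)\in\operatorname{int}S_\omega$, and if $p=0$ it follows from $w_\omega(0)=1$. So there are bundles $a$ arbitrarily near $b+\one_s$ with $p\cdot a<w_\omega(p)$. By Assumption~\ref{desire}(ii), one of them is affordable and preferred to $x_n(\omega)$ for all large $n$ in the subsequence. This is a contradiction.

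Thus for large $n$, every good has price greater than $1/n$. Then $p_n$ maximizes $p\cdot\xi(t_n)$ on the whole unit ball, so $|\xi(t_n)|=1-|p_n|$. If $\xi(t_n)\ne0$, the maximizer has norm $1$, which is inconsistent with this equation. So $\xi(t_n)=0$ and $|p_n|=1$. Each firm's plan now has norm less than $K$, so by convexity it maximizes profit on $Y_j$. Hence $t_n$ is an equilibrium.
\end{proof}

In looking for a $\delta$-equilibrium, or a relaxed one, we may assume that $L^1$ is separable. To see this, start with a countably generated atomless $\mathcal B_0\subset\mathcal B$ that makes $e$, $\theta$, $\psi$ and the $a^i$ measurable. Given $\mathcal B_n$, take a countable norm dense set of environments with $\mathcal B_n$-measurable allocations. Let $\mathcal B_{n+1}$ be generated by $\mathcal B_n$ and the functions $\omega\mapsto\rho_\omega(t,a,b)$, for these $t$ and rational $a,b$. By martingale convergence and norm continuity, the economy restricts to the completion of $\sigma(\bigcup_n\mathcal B_n)$. A solution for the restriction is a solution for the original economy.

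\begin{lemma}\label{relaxed}
If demand is always nonempty, has closed graph in $t$ and is product measurable, then there is a relaxed $\delta$-equilibrium.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{fixed} to $\co D$, with $\cT_\omega(t)=\{U\in\cU:U\supset D_\omega(t)\}$. Projection gives (T1), and upper hemicontinuity gives (T2).
\end{proof}

\subsection{Construction of Traps}
In the next two lemmas, Assumptions~\ref{prod}--\ref{weak} hold and $L^1$ is separable. We drop $\omega$ from the notation.

\begin{lemma}\label{transitive}
If preferences are convex and transitive, then $D$ has a trap system.
\end{lemma}

\begin{proof}
For $a\in B^\circ(t)$, let $H_t(a)$ be the closure of $\{c\in B^\circ(t):c\succ_ta\}$. This set is compact and convex, and it is nonempty by Assumption~\ref{desire}(i). By transitivity, $b\succ_ta$ implies $H_t(b)\subset H_t(a)$. Let
\[
\cT(t)=\{U\in\cU:H_t(a)\subset U\text{ for some }a\in B^\circ(t)\}.
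\]
This family is nonempty. Since $a$ can be replaced by any bundle in $B^\circ(t)$ that is preferred to it, $U\in\cT(t)$ exactly when the following holds. There are $i$ and $r\in\mathbb N$ such that $a^i\in B^\circ(t)$, and every $a^j\in B^\circ(t)$ with $a^j\succ_ta^i$ is at distance at least $1/r$ from the complement of $U$. This condition is product measurable, so (T1) holds.

\emph{Claim. If $a,b\in B^\circ(t)$, $b\succ_ta$, and $V\supset H_t(a)$ is open, then $b\in B^\circ(t')$ and $H_{t'}(b)\subset V$ for all $t'$ near $t$.}

The first assertion is clear. If the second fails, there are $t_n\to t$ and $c_n\in B^\circ(t_n)$ with $c_n\succ_{t_n}b$ and $c_n\to c\in B(t)\setminus V$. Choose $d\in B^\circ(t)$ in the relative interior of $X$ with $d\succ_tb$. Choose $r>0$ smaller than $\rho(t,d,b)$ and $\rho(t,b,a)$, such that the ball $O$ of radius $r$ about $d$ in the affine hull of $X$ lies in $X$. For large $n$, at $t_n$, every point of $O$ is preferred to $b$, and $b$ is preferred to every point of $X$ within $r$ of $a$.

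Fix $\gamma\in(0,1)$ and put $c^\gamma=(1-\gamma)c+\gamma d\in B^\circ(t)$. For large $n$, the set $(1-\gamma)c_n+\gamma O$ contains every point of $X$ within $\gamma r/2$ of $c^\gamma$. By convexity these points are preferred to $b$ at $t_n$. By transitivity they are preferred to every point of $X$ within $r$ of $a$. So $\rho(t_n,c^\gamma,a)\ge\gamma r/2$, and continuity of $\rho$ gives $c^\gamma\succ_ta$. Letting $\gamma\to0$ yields $c\in H_t(a)\subset V$. This contradiction proves the claim.

To verify (T2), let $H_t(a)\subset U$ and $\eps>0$. Take a maximal $\succ_t$-chain $M\subset B^\circ(t)$ that contains $a$. The sets $H_t(b)$, $b\in M$, are nested. Their intersection $C\subset U$ is therefore nonempty, compact and convex.

We show that $C\subset D(t)$. If $c\in C$ is not maximal, then some $d\in B^\circ(t)$ is preferred to all bundles near $c$. For each $b\in M$, one of these bundles is preferred to $b$. So $d\succ_tb$ for all $b\in M$, which contradicts the maximality of $M$.

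Choose $V\in\cU$ that is $\eps$-close to $C$, with $C\subset V\subset U$. By compactness, $H_t(b)\subset V$ for some $b\in M$. Apply the claim to $b$ and any $b'\in B^\circ(t)$ with $b'\succ_tb$. It shows that $V$ is a trap at all $t'$ near $t$.
\end{proof}

\begin{lemma}\label{two}
If $\ell=2$ and preferences are convex, then $D$ has a trap system.
\end{lemma}

\begin{proof}
Commodity 2 is a good with positive price. So the budget line $\{a\in X:p\cdot a=w(p)\}$ is a nonempty segment, with the same projection on the first axis as $B(t)$. Its endpoints are continuous in $t$ and measurable in $\omega$. Parametrize it affinely from left to right by $\sigma_t:[0,1]\to X$. Define
\begin{align*}
R_t&=\{r:\sigma_t(r')\succ_t\sigma_t(r)\text{ for some }r'>r\},\\
L_t&=\{r:\sigma_t(r')\succ_t\sigma_t(r)\text{ for some }r'<r\}.
\end{align*}
Both conditions are open in $(t,r)\in T\times[0,1]$. By convexity and irreflexivity, the sets $R_t^+=R_t\cup\{0\}$ and $L_t^+=L_t\cup\{1\}$ are disjoint.

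If $r\notin R_t\cup L_t$, then $\sigma_t(r)\in D(t)$. Indeed, by Assumption~\ref{desire}(i), some unaffordable bundle is preferred to $\sigma_t(r)$. If an affordable one were preferred too, convexity would give a preferred bundle on the budget line.

Call $[\alpha,\beta]$ a \emph{bracket} if $\alpha<\beta$, $\alpha\in R_t^+$ and $\beta\in L_t^+$. Let $U\in\cT(t)$ if $\sigma_t([\alpha,\beta])\subset U$ for some bracket. Since $[0,1]$ is a bracket, $\cT(t)\neq\emptyset$. A trap at $t$ is a trap at all nearby $t'$. By openness, it suffices to use rational $\alpha$, $\beta$ and $r'$, which gives (T1).

Given such a bracket for $U$, put
\[
\alpha^*=\sup\big(R_t^+\cap[\alpha,\beta]\big),\qquad\beta^*=\inf\big(L_t^+\cap[\alpha^*,\beta]\big).
\]
Let $r\in[\alpha^*,\beta^*]$. If $r\in R_t$, then $r<\beta$, and openness of $R_t$ contradicts the definition of $\alpha^*$. If $r\in L_t$, then $r>\alpha^*$, because $L_t$ is open and $\alpha^*$ is in the closure of $R_t^+$. Openness then contradicts the definition of $\beta^*$. So the convex set $C=\sigma_t([\alpha^*,\beta^*])$ lies in $D(t)\cap U$. There are brackets whose endpoints are arbitrarily near $\alpha^*$ and $\beta^*$. Hence every $V\in\cU$ that contains $C$ is a trap, and (T2) follows.
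\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{transitive} or Lemma~\ref{two}, together with Theorem~\ref{fixed}, there is a $\delta$-equilibrium for each $\delta$. Apply Lemma~\ref{reduce}.
\end{proof}

\begin{remark}\label{atoms}
If $\mu$ has atoms, apply Theorem~\ref{fixed} to the atomless part, if any, and add the bundle $b\in Q_\omega$ of each atom to the coordinates of $Z$. Put $\gamma_i=2^{-i}\min\{1,\rho(t,a^i,b),(w(p)-p\cdot a^i)^+\}$. Let the corresponding coordinate of $\Gamma$ be $\{\sum_i\gamma_ia^i/\sum_i\gamma_i\}$ if some $\gamma_i>0$, and $B(t)$ otherwise. This correspondence has closed graph and convex values in $B(t)$. At a fixed point, convexity and irreflexivity force all $\gamma_i=0$, so $b\in D(t)$. Lemma~\ref{reduce} does not use atomlessness.
\end{remark}

\subsection{Sufficiency in Theorem~\ref{class}}
Let $\Phi$ be diffuse. Truncation approximates $W$ in norm by uniformly bounded sets, so $\Phi(W)$ is relatively norm compact. Since $\Phi$ is continuous for the weak topologies, it is weak-to-norm continuous on $W$. So every $\Phi$-economy satisfies Assumption~\ref{weak}, and Theorem~\ref{main} gives (i)$\Rightarrow$(ii) in part (a).

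Now let $\Phi$ also be anonymous, and let each preference be convex or acyclic. An open irreflexive relation on a nonempty compact convex set has a maximal element if it is convex (Sonnenschein 1971) or acyclic (take a finite subcover by sets of worse bundles). So Lemma~\ref{relaxed} gives a relaxed $\delta$-equilibrium $t=(x,y,p)$.

Return to the original $\sigma$-algebra. The selections $x'$ of $\co D_\omega(t)$ with $\Phi x'=\Phi x$ and $\int x'=\int x$ form a nonempty, convex, weakly compact set. Let $x'$ be an extreme point of it. Suppose that, on some coalition, $x'(\omega)$ is not an extreme point of $\co D_\omega(t)$. By measurable selection, there is a bounded $f:\Omega\to\R^\ell$, nonzero on a coalition $A$, such that $x'\pm f$ are selections of $\co D_\omega(t)$.

Split $A$ into $\ell+1$ coalitions. Anonymity gives a nonzero bounded $g_i$ on each, with $\Phi(g_if)=0$. Some nontrivial linear combination $g$ of the $g_i$ has $\int gf=0$ and $|g|\le1$. Then $x'\pm gf$ contradicts the extremality of $x'$.

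Hence $x'(\omega)\in D_\omega(t)$ almost everywhere. Replacing $x$ by $x'$ changes neither preferences nor excess demand, so $(x',y,p)$ is a $\delta$-equilibrium. Lemma~\ref{reduce} now gives (i)$\Rightarrow$(ii) in part (b). In both parts, (ii) implies the statements that follow it. \qed

\subsection{Proof of Theorem~\ref{generic}}
Fix $\delta$. For $h\in[0,1]^\ell$, let $D_\omega(t,h)$ be the set of maximizers of $u_\omega(a,t)+h\cdot a$ on $B_\omega(t)$. It is nonempty, has closed graph in $(t,h)$, and is product measurable. So $f_\omega(t,h)=\min\{1,\diam D_\omega(t,h)\}$ is upper semicontinuous in $(t,h)$. Let $f^j_\omega$ be the smallest $j$-Lipschitz function above $f_\omega$. It is measurable in $\omega$ by projection, and $f^j\downarrow f$.

The maximum value is a convex function of $h$, and every maximizer is a subgradient of it. So for fixed $\omega$ and $t$, we have $f_\omega(t,h)=0$ for almost every $h$. Define
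\[
I(\eta)=\sup_{t\in T}\int f_\omega(t,\eta(\omega))\,d\mu .
\]
By compactness of $T$ and Fatou's lemma, $I$ is upper semicontinuous on $H$.

Fix $\eta\in H$ and $\eps\in(0,1)$. Let $\zeta_1,\zeta_2,\dots$ be independent random vectors on $\Omega$, uniform on $[0,1]^\ell$, and put $\eta_n=(1-\eps)\eta+\eps\zeta_n$. For continuous $q$, the sequence $q(\zeta_n)-\int q$ is bounded and orthogonal in $L^2$, hence weakly null. Approximation by simple functions with values in $C([0,1]^\ell)$ then gives
\[
\int q_\omega(\zeta_n(\omega))\,d\mu\to\iint q_\omega(h)\,dh\,d\mu
\]
for every bounded $q_\omega(h)$ that is measurable in $\omega$ and continuous in $h$. Therefore, whenever $t_n\to t$ along a subsequence, we have for every $j$
\[
\limsup_n\int f_\omega(t_n,\eta_n(\omega))\,d\mu\le\iint f^j_\omega\big(t,(1-\eps)\eta(\omega)+\eps h\big)\,dh\,d\mu .
\]
The right side tends to $0$ as $j\to\infty$. Since $T$ is compact, $I(\eta_n)\to0$. So each open set $\{I<1/m\}$ is dense, and $\{I=0\}$ is a dense $G_\delta$.

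If $I(\eta)=0$, then at each $t$ demand is almost everywhere single-valued. The relaxed $\delta$-equilibrium of Lemma~\ref{relaxed} is then a $\delta$-equilibrium. Intersect the sets $\{I=0\}$ over $\delta=1/n$, and intersect with the dense $G_\delta$ of those $\eta$ whose coordinates are positive almost everywhere. For such $\eta$, Assumption~\ref{desire} survives the perturbation, since $\eta(\omega)\cdot(a'-a)>0$ when $a'-a$ is near $\one_s$. Lemma~\ref{reduce} completes the proof. \qed

\section{Equilibrium Non-existence}\label{necessity}

This appendix proves the remaining implications of Theorem~\ref{class}.

\subsection{A Host Economy}
Let $0<\mu(A)\le\frac12$, and let all $\ell$ commodities be goods. Members of $A$ have endowment $(1/\ell,\dots,1/\ell)$ and strongly monotone preferences, to be specified below. All others have endowment $(1,\dots,1,4\ell)$ and utility $\sum_i\log(1+a_i)$. One firm, owned equally, has production set $\{y:y_i\ge0\text{ for }i<\ell,\ \sum_iy_i=0\}$. Assumptions~\ref{prod}--\ref{desire} hold, with $\Omega_s=\Omega\setminus A$.

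In any equilibrium, profit is zero, and after rescaling, $0<p_i\le p_\ell=1$. A consumer outside $A$ has income $w\ge4\ell$. She demands $(w+\sum_jp_j)/(\ell p_i)-1\ge3$ units of good $i$. Total demand for each good $i<\ell$ thus exceeds its endowment, so the firm produces it. Hence all prices are equal. Consumers outside $A$ choose a fixed bundle $b^o$, and members of $A$ face unit prices with unit income.

\subsection{Necessity of Diffuseness}
Suppose $\Phi$ is not diffuse. Split $\Omega$ into halves. For one half $A$, the bounded set $\{\Phi g:0\le g\le1_A\}$ is not relatively compact. So there are $\eps>0$ and functions $0\le g_n\le1_A$, $n\ge0$, with $\dist(\Phi g_n,E_{n-1})\ge\eps$. Here $E_n$ is the span of $\Phi g_0,\dots,\Phi g_n$, and $E_{-1}=\{0\}$.

Define $\gamma(n+\beta)=(1-\beta)g_n+\beta g_{n+1}$ for $\beta\in[0,1]$. The path $\Phi\gamma$ is injective by linear independence, and
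\[
\dist\big(\Phi\gamma(n+\beta),E_{n-1}\big)\ge\max\{\beta\eps,\ \eps-\beta\|\Phi\|\}\ge\frac{\eps^2}{\eps+\|\Phi\|}.
\]
So $\Phi\gamma(r)$ has no cluster point as $r\to\infty$. Thus $\Phi\gamma$ is a homeomorphism of $[0,\infty)$ onto a closed subset of $E$. By Tietze's theorem, its inverse extends to a continuous $\tau:E\to[0,\infty)$.

Given an allocation $x$, put $g=\gamma\big(1+\tau(\Phi x_1-b^o_1\Phi1_{\Omega\setminus A})\big)$. Give $\omega\in A$ the utility
\[
\sum_i(1+c_i)\log(1+a_i),\qquad\text{where } c=(g(\omega),1-g(\omega),0,\dots,0).
\]
This defines a $\Phi$-economy with strictly concave, strongly monotone utilities. In an equilibrium, $\omega$ would consume $c$. Then $g=\gamma(r)$, where $r=1+\tau(\Phi g)=1+r$, which is absurd. So every statement in either part of Theorem~\ref{class} implies diffuseness.

\subsection{Necessity of Anonymity}
Suppose $\Phi$ is diffuse, and anonymity fails for $A$ and $f_1,\dots,f_n$. Put $m=n+1$. For small $\eps>0$, the functions $\alpha_j=1/m+\eps f_j$ $(j\le n)$ and $\alpha_m=1-\sum_{j\le n}\alpha_j$ define a map $\alpha$ into the unit simplex of $\R^m$. Each $f_j$ lies in their span, so
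\begin{equation}\label{reveal}
g\in L^\infty(A)\ \text{ and }\ \Phi(g\alpha_1)=\dots=\Phi(g\alpha_m)=0\quad\Longrightarrow\quad g=0 .
\end{equation}
If $\Phi$ is injective on $L^\infty(A)$, then \eqref{reveal} holds for every $m\ge1$ with $\alpha_j=1/m$. Property \eqref{reveal} passes to subcoalitions, and it implies that $\Phi$ does not vanish on $L^\infty(A)$. So we may shrink $A$ to have $\mu(A)\le\frac12$ and $\Phi1_A\ne0$.

Use the host economy with $\ell=m+2$. Write a bundle as $(c,b_2,b_3)$ with $c\in\R^m_+$, and put $b_1=\sum_jc_j$. Consider the polynomials
\[
V_{\omega,\lambda}(c,b_2,b_3)=v_\lambda(b_1,b_2,b_3)-\tfrac12|c-b_1\alpha(\omega)|^2 .
\]
The residuals $r_j=c_j-b_1\alpha_j(\omega)$ sum to zero. The derivative of $V_{\omega,\lambda}$ in $c_j$ is $-r_j$ plus a term independent of $j$. If some $r_j>0$, then $c_j>0$ and this derivative is not maximal. So at a stationary point $c=b_1\alpha(\omega)$, and $(b_1,b_2,b_3)$ is stationary for $v_\lambda$.

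Let $\bar x$ equal $(\alpha/2,\frac12,0)$ on $A$ and $b^o$ elsewhere. Put $d=1_A\cdot(\alpha/2,-\frac12,0)$ and $\phi(x)=\|\Phi x-\Phi\bar x\|$. Let $\zeta$ be a random variable uniform on $(0,1)$. As the real number $N$ tends to infinity, $d\,\sgn\sin(N\zeta)$ tends weakly to $0$. By diffuseness, its image under $\Phi$ tends to $0$ in norm. So there is a continuous $N:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{fast}
\big\|\Phi\big(d\,\sgn\sin(N(r)\zeta)\big)\big\|<r\qquad\text{for all }r>0 .
\end{equation}
Give $\omega\in A$ the preference generated by $V_{\omega,\lambda}$, where
\[
\lambda=\min\{1,\phi(x)\}\,\sin\big(N(\phi(x))\,\zeta(\omega)\big),
\]
and $\lambda=0$ if $\phi(x)=0$. By Lemma~\ref{local}, this defines a $\Phi$-economy with convex, acyclic, strongly monotone preferences.

Suppose it has an equilibrium allocation $x$. Members of $A$ consume stationary points, so Lemma~\ref{arc} applies. If $\phi(x)>0$, then $x-\bar x=d\,\sgn\sin(N(\phi(x))\zeta)$ almost everywhere, and \eqref{fast} gives $\phi(x)<\phi(x)$.

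If $\phi(x)=0$, the first $m$ coordinates give $\Phi(1_A(b_1-\frac12)\alpha_j)=0$ for all $j$. By \eqref{reveal}, $b_1=\frac12$ on $A$. Since $b_3=b_1b_2$ and $b_1+b_2+b_3=1$, we get $b_3=\frac16$ on $A$. The last coordinate of $\Phi x-\Phi\bar x$ is then $\frac16\Phi1_A\ne0$, a contradiction. So (b)(iii) fails.

Finally, replace each generated preference $\succ^u$ by the ordered preference that $u$ represents. Demanded bundles are still stationary, so the same argument shows that (b)(iv) fails. This completes the proof of Theorem~\ref{class}. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, R. M., H. Duanmu, M. A. Khan and M. Uyanik (2025). Existence of equilibria in large competitive markets with bads, production and comprehensive externalities. arXiv:2511.00478.

Antosiewicz, H. A. and A. Cellina (1975). Continuous selections and differential relations. \emph{J. Differential Equations} 19, 386--398.

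Aumann, R. J. (1966). Existence of competitive equilibria in markets with a continuum of traders. \emph{Econometrica} 34, 1--17.

Balder, E. J. (2000). Incompatibility of usual conditions for equilibrium existence in continuum economies without ordered preferences. \emph{J. Econ. Theory} 93, 110--117.

Balder, E. J. (2008). More on equilibria in competitive markets with externalities and a continuum of agents. \emph{J. Math. Econ.} 44, 575--602.

Bergstrom, T. C. (1976). How to discard `free disposability' -- at no cost. \emph{J. Math. Econ.} 3, 131--134.

Bhowmik, A. and N. C. Yannelis (2024). Equilibria in abstract economies with a continuum of agents with discontinuous and non-ordered preferences. \emph{J. Math. Econ.}

Castaing, C. and M. Valadier (1977). \emph{Convex Analysis and Measurable Multifunctions}. Springer.

Cornet, B. and M. Topuzu (2005). Existence of equilibria for economies with externalities and a measure space of consumers. \emph{Econ. Theory} 26, 397--421.

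Fryszkowski, A. (1983). Continuous selections for a class of non-convex multivalued maps. \emph{Studia Math.} 76, 163--174.

Gale, D. and A. Mas-Colell (1975). An equilibrium existence theorem for a general model without ordered preferences. \emph{J. Math. Econ.} 2, 9--15.

He, W., Y. Sun, B. Wu and N. C. Yannelis (2026). Large economies with social types. arXiv:2611.30620.

Hildenbrand, W. (1974). \emph{Core and Equilibria of a Large Economy}. Princeton University Press.

Khan, M. A. and R. Vohra (1984). Equilibrium in abstract economies without ordered preferences and with a measure space of agents. \emph{J. Math. Econ.} 13, 133--142.

Kingman, J. F. C. and A. P. Robertson (1968). On a theorem of Lyapunov. \emph{J. London Math. Soc.} 43, 347--351.

Klee, V. L. (1955). Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.} 78, 30--45.

Martins-da-Rocha, V. F. and M. Topuzu (2008). Cournot--Nash equilibria in continuum games with non-ordered preferences. \emph{J. Econ. Theory} 140, 314--327.

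Mas-Colell, A. (1974). An equilibrium existence theorem without complete or transitive preferences. \emph{J. Math. Econ.} 1, 237--246.

Mas-Colell, A. and W. Neuefeind (1977). Some generic properties of aggregate excess demand and an application. \emph{Econometrica} 45, 591--599.

Noguchi, M. and W. R. Zame (2006). Competitive markets with externalities. \emph{Theoretical Economics} 1, 143--166.

Olech, C. (1975). Existence of solutions of non convex orientor fields. \emph{Boll. Un. Mat. Ital.} 11, 189--197.

Schmeidler, D. (1969). Competitive equilibria in markets with a continuum of traders and incomplete preferences. \emph{Econometrica} 37, 578--585.

Shafer, W. and H. Sonnenschein (1975). Equilibrium in abstract economies without ordered preferences. \emph{J. Math. Econ.} 2, 345--348.

Sonnenschein, H. (1971). Demand theory without transitive preferences, with applications to the theory of competitive equilibrium. In J. S. Chipman et al.\ (eds.), \emph{Preferences, Utility, and Demand}. Harcourt Brace Jovanovich.

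Yannelis, N. C. (1987). Equilibria in noncooperative models of competition. \emph{J. Econ. Theory} 41, 96--111.

\endgroup
\end{document}
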